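\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}[1]{\xrightarrow{#1}}
\newcommand{\mem}{\mathrm{mem}}
\newcommand{\memf}{\mathrm{mem}_{\mathrm{fin}}}
\newcommand{\Bnd}{\mathrm{Bnd}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\F}{\mathcal F}
\newcommand{\Ord}{\mathcal O}
\newcommand{\WU}{\textup{WMSO+U}}

\title{Computing Memory in Games of Infinite Duration\\ beyond $\omega$-Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The memory of an objective is the least number of states with which the protagonist can win every game that she can win at all.
It is characterized by monotone universal graphs, but outside the $\omega$-regular world these graphs have had to be found by hand, one objective at a time.

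We prove that the memory is computable for all objectives definable in weak monadic second-order logic with the unbounding quantifier.
This class contains the $\omega$-regular, finitary and cost conditions, boundedness of counters, and all their Boolean combinations.
The algorithm also detects when no finite bound exists.
The result holds over arbitrary game graphs and over finite game graphs, where the answer may be different, and it holds for chromatic memory as well.

The proof rests on a new characterization.
Such an objective has memory at most $k$ if and only if it has a monotone universal graph of width $k$ that is generated by comparisons between a known number of integers and ordinals.
\end{abstract}

\section{Introduction}

\paragraph{Games and memory.}
Two players, Eve and Adam, build an infinite path in an edge-colored graph.
Eve wins if the sequence of colors belongs to a given objective $W$.
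In reactive synthesis her strategy is a controller, and one would like it to be small.
The \emph{memory} of $W$ is the least $k$ such that $k$ states suffice in every game that she wins; memory one corresponds to positionality.
We write $\mem(W)$ for this number, and $\memf(W)$ for its analogue over finite game graphs.

\paragraph{Characterizations.}
Positionality for both players at once is understood through the theorems of Gimbert and Zielonka~\cite{GZ05} and of Colcombet and Niwi\'nski~\cite{CN06}.
For Eve alone, Ohlmann~\cite{Ohl23} showed that positionality over arbitrary graphs amounts, in the presence of a neutral color, to the existence of well-ordered monotone universal graphs.
Casares and Ohlmann~\cite{CO25a} extended this to memory $k$, replacing one well-order by $k$ of them.

These theorems say what a certificate looks like, but not how to find one.
The conclusion of~\cite{Ohl23} proposes trial and error: guess a graph, try to prove it universal, and turn a failure into a better guess or a counterexample.
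The candidates are infinite objects, and nothing ensures that the search ends.
Over finite game graphs, universal graphs alone do not even give a sufficient condition, because a winning strategy in a finite game may be infinite.

\paragraph{Computing the memory.}
The memory of Muller objectives was determined by Dziembowski, Jurdzi\'nski and Walukiewicz~\cite{DJW97}.
Kopczy\'nski~\cite{Kop08} computed the chromatic memory of prefix-independent $\omega$-regular objectives over finite graphs.
Casares and Ohlmann then decided positionality~\cite{CO24} and computed the memory~\cite{CO25b} for all $\omega$-regular objectives, and proved that $\mem=\memf$ for them.
The paper~\cite{CO25b} is the closest to ours.
It also characterizes the memory of Boolean combinations of $\mathbf\Sigma^0_2$ sets, but through infinite automata, which gives no algorithm.

\paragraph{Objectives with counters.}
Many specifications ask that a delay or a cost stay bounded.
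Their memory has been studied case by case: see~\cite{CHH09,CF13,Ohl23} for finitary conditions, \cite{FZ14} for conditions with costs, and~\cite{FHKS15} for counters with resets.
The answers are delicate.
For instance, Colcombet and L\"oding conjectured that memory can be traded against the bound on the counters, and this was refuted in~\cite{FHKS15} with a single counter.

A common language for these objectives is Boja\'nczyk's logic \WU~\cite{Boj09}.
The winner of a given finite game with such an objective can be computed~\cite{Boj14}.
The memory, however, is a statement about all games, and three facts used in the $\omega$-regular case now fail.
The automaton has infinitely many configurations, the memory can be infinite, and $\mem$ can differ from $\memf$.

\paragraph{Our approach.}
We prove the following.

\begin{theorem}\label{thm:main}
Given a \WU{} formula defining an objective $W$, one can compute $\mem(W)$ and $\memf(W)$, as elements of $\{1,2,\dots\}\cup\{\infty\}$.
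The same holds for chromatic memory.
\end{theorem}

In particular, positionality in the sense of~\cite{Ohl23} is decidable for \WU{} objectives with a neutral color.
To our knowledge, Theorem~\ref{thm:main} is the first result of its kind for a class that strictly contains the $\omega$-regular objectives.

Section~\ref{sec:char} proves the characterization behind it.
We first show that if $W$ has finite memory, then large counter values never help Eve, except through $\omega$-regular information.
Counters may therefore be rounded up, and $W$ has a universal graph whose edges only compare integers and ordinals.
Ramsey's theorem and the Erd\H os--Rado theorem then give the $k$ well-orders the same simple form.
This leaves finitely many candidates for each $k$.

Section~\ref{sec:algo} tests the candidates.
It also decides whether some $k$ works, by viewing a candidate as a finite machine that outputs well-orders.
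Section~\ref{sec:finite} treats finite game graphs, where we must also decide whether infinite strategies are ever needed.
Section~\ref{sec:examples} gives examples and shows that the theorem fails for full MSO+U.

\paragraph{Sources and scope.}
Lemmas~\ref{lem:fold} and~\ref{lem:rank} are the two halves of the theorems of~\cite{Ohl23,CO25a}, reproved in the form we need.
Making an arbitrary map depend only on order types is a classical use of Ramsey theory (see~\cite{BP11}), and~\cite{CO25b} uses a related extraction on ordinal signatures.
Lemma~\ref{lem:types} is essentially known~\cite{CKL13,EFK21}.
Replacing boundedness by an $\omega$-regular condition on a finite graph is also an old idea~\cite{CHH09,KPV09}.

Our notion of memory is that of~\cite{CO25b}, in which games may have silent edges.
Energy and mean-payoff objectives are not in \WU{} and are not covered.
We give no complexity bound.

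\section{Preliminaries}\label{sec:prelim}

We fix a finite set $C$ of colors and write $[n]=\{0,\dots,n-1\}$.

\paragraph{Graphs.}
A graph has colored edges $v\re{a}v'$ and a set of initial vertices.
It may be infinite and may have sinks.
It \emph{satisfies} $W\subseteq C^\omega$ if the coloration of every infinite path from an initial vertex lies in $W$.
Morphisms preserve edges, their colors, and initial vertices.

\paragraph{Games.}
A game is a graph with colors in $C\cup\{\eps\}$, one initial vertex and no sink, whose vertices are divided between Eve and Adam.
Eve wins a play if erasing $\eps$ from its coloration leaves an infinite word of $W$.

A \emph{strategy with $k$ states} has a set $M$ of at most $k$ states and an initial state.
It chooses Eve's moves from the current vertex and state, and it updates the state from the edge taken, leaving it unchanged on $\eps$-edges.
It is \emph{chromatic} if the update depends only on the state and the color.
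We let $\mem(W)$ be the least $k\geq1$ such that Eve has a winning strategy with $k$ states in every game that she wins, and $\infty$ if there is no such $k$.
Restricting to finite games defines $\memf(W)$, and restricting to chromatic strategies defines the chromatic variants.
A strategy is \emph{regular} if it uses finitely many states, which may also change on $\eps$-edges.

A strategy \emph{maps into} a graph $T$ if there is a map $\phi$ from the finite plays consistent with it to $V(T)$ such that
\begin{itemize}
\item the empty play goes to an initial vertex;
\item $\phi(pe)=\phi(p)$ if the edge $e$ has color $\eps$, and $\phi(p)\re a\phi(pe)$ if it has color $a\in C$.
\end{itemize}
Such maps come from morphisms.
Present a winning strategy by a graph $H$: its tree of plays or, for a regular strategy in a finite game, its finite product with the game.
The \emph{contraction} of $H$ has an edge $h\re ah'$ whenever $H$ has a path from $h$ to $h'$ colored in $\eps^*a$; we keep only its reachable part.
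It satisfies $W$, and it is a tree, or finite, if $H$ is.
A morphism from the contraction to $T$ gives a map $\phi$: evaluate it at the play $p$ with its final $\eps$-edges removed.

\paragraph{Weak MSO+U.}
This logic on infinite words quantifies over positions and over finite sets of positions.
It has one more quantifier: $\mathsf UX\,\varphi(X)$ says that $\varphi$ holds for arbitrarily large finite sets $X$.
Boja\'nczyk~\cite{Boj09} proved that it is effectively equivalent to deterministic max-automata, that these recognize all $\omega$-regular languages, and that their emptiness is decidable.

We use max-automata in the following form.
There is a complete deterministic finite automaton and a finite set $\Gamma$ of counters, initially $0$.
Each transition carries a set of \emph{links} $(d,i,c)\in\Gamma\times\{0,1\}\times\Gamma$.
The new value of $c$ is the maximum of $i$ plus the old value of $d$ over all links $(d,i,c)$, or $0$ if there is none.
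Let $\Bnd(w)$ be the set of counters that stay bounded on the word $w$.
Then $w$ is accepted if $\Bnd(w)$ belongs to a given family $\F\subseteq2^\Gamma$.

To reach this form from that of~\cite{Boj09}, record outputs by a maximum in a fresh counter, add a counter that stays $0$, and compose the operations of each transition.
Then replace positive increments by $1$, which changes values by a bounded factor.

\paragraph{Traces and cages.}
A \emph{trace} is a possibly empty sequence of links, taken from consecutive transitions of a run, in which each link starts in the counter where the previous one ends.
Its \emph{weight} is the sum of its increments.
The value of $c$ at some time is the largest weight of a trace ending in $c$ at that time.
Restarting all counters from $0$ at some time lowers later values by at most a constant, so it does not change $\Bnd(w)$.

A \emph{cage} along a run is a sequence of sets $X_0,X_1,\ldots\subseteq\Gamma$ such that
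\begin{itemize}
\item if $(d,i,c)$ is a link from time $t$ to time $t+1$ and $c\in X_{t+1}$, then $d\in X_t$;
\item no infinite trace of infinite weight stays inside these sets.
\end{itemize}
This is an $\omega$-regular condition.
For every $N$, the sets of counters of value at most $N$ form a cage.
On finite graphs there is a converse.

\begin{lemma}\label{lem:cage}
Let $H$ be a finite graph without sinks, with sets of links on its edges and sets of counters on its vertices, which form a cage along every infinite path.
Then, along any path, the counters in the current set have value at most $|V(H)|\,|\Gamma|$.
\end{lemma}

\begin{proof}
A trace that ends inside the cage lies inside it.
If its weight exceeds the bound, it visits some pair (vertex, counter) twice with positive weight in between.
Repeating this cycle contradicts the second condition.
\end{proof}

\paragraph{Signatures.}
The parity condition on priorities $0,\dots,2b$ asks that the largest priority seen infinitely often be even.
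For $s,s'\in\lambda^b$, where $\lambda$ is an ordinal, put
\[
s\re{2j-1}s'\iff(s_j,\dots,s_b)>(s'_j,\dots,s'_b),\qquad
s\re{2j}s'\iff(s_{j+1},\dots,s_b)\geq(s'_{j+1},\dots,s'_b).
\]
The comparisons are lexicographic, with the last entry most significant.
Every infinite path in this graph satisfies the parity condition.
Conversely, a graph whose infinite paths all satisfy it has a morphism into this one for some $\lambda$, which can be taken finite if the graph is finite.
Parity games are positionally determined.
See~\cite{EJ91} and~\cite[Section~5]{Ohl23}.

\paragraph{Regular trees.}
A labelled complete tree of fixed finite degree is \emph{regular} if it has finitely many distinct subtrees.
We use Rabin's theorems (see~\cite{Tho97}): satisfiability of MSO on such trees is decidable, and a satisfiable formula has a regular model.
Since a regular tree is itself MSO-definable, a statement $\exists Y\,\varphi(Y)$ that holds in a regular tree has a regular witness $Y$.

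\section{Main characterization result}\label{sec:char}

We fix an objective $W$ and a max-automaton recognizing it.

\subsection{Rankings, definability, and statement of the characterization}

\paragraph{Rankings.}
A \emph{$k$-ranking} of a graph $T$ consists of a set $M$ of at most $k$ states, an initial state $m_0$, an update $\mu:M\times E(T)\to M$, and a well-order $\geq_m$ of $V(T)$ for each $m\in M$.
It is \emph{chromatic} if $\mu(m,e)$ depends only on $m$ and the color of $e$.
A \emph{ranked path} is an infinite sequence
\[
t_0\geq_{m_0}t'_0\re{a_0}t_1\geq_{m_1}t'_1\re{a_1}t_2\geq_{m_2}\cdots
\]
where $t_0$ is initial and $m_{i+1}=\mu(m_i,\,t'_i\re{a_i}t_{i+1})$.
The ranking is \emph{sound} if $a_0a_1\ldots\in W$ for every ranked path.

A ranking is a monotone graph given by generators.
The set $V(T)\times M$ consists of at most $k$ well-ordered chains, and ranked paths describe the paths obtained after closing the edges under monotone composition.

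\paragraph{Definable graphs.}
Fix a finite set of \emph{modes}, a finite set of \emph{numerical registers} and a finite set of \emph{ordinal registers}.
Given linear orders $X$ and $Y$, a \emph{configuration} over $(X,Y)$ consists of a mode, an element of $X$ for each numerical register, and an element of $Y$ for each ordinal register.
The \emph{type} of a tuple of configurations lists their modes and the outcome of every comparison between two numerical entries or between two ordinal entries.
Pairs of configurations have finitely many types.

A \emph{definable graph} $T$ specifies the types of initial configurations and, for each color, the types of pairs that are edges.
It yields a graph $T(X,Y)$ on the configurations over any $(X,Y)$.
A ranking is \emph{definable} if $t\geq_mt'$ depends only on $m$ and the type of $(t,t')$, and if $\mu(m,t\re at')$ depends only on $m$, $a$ and this type.
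For each $k$ there are finitely many such descriptions.

\begin{theorem}\label{thm:char}
One can compute from $W$ a definable graph $T$ with the following property.
For every $k$, we have $\mem(W)\leq k$ if and only if $T(\N,\omega_1)$ has a sound definable $k$-ranking.
The same holds for chromatic memory and chromatic rankings.
\end{theorem}

\subsection{A definable universal graph}

The value of a counter cannot be tracked by comparisons, but an upper bound on it can.
We first show that upper bounds are all that matters when the memory is finite.

\paragraph{Profiles.}
The \emph{profile} of a nonempty finite segment of a run records
\begin{itemize}
\item its first and last states;
\item for all $d,c\in\Gamma$, whether some trace runs through the whole segment from $d$ to $c$, and whether some such trace has positive weight;
\item for all $d,c\in\Gamma$, whether $d$ \emph{feeds} $c$, meaning that some trace starting in $d$ at the beginning of the segment ends in $c$ at some time of the segment.
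\end{itemize}
There are finitely many profiles, and the profile of a concatenation depends only on those of its factors.
A word has \emph{kind} $e$ if its run can be written $xu_1u_2\ldots$, where all the \emph{blocks} $u_i$ have the same idempotent profile $e$.
By Ramsey's theorem every word has a kind.
The words of kind $e$ form an $\omega$-regular language.

Fix $e$.
Let $I_e$ be the set of counters that are not fed by any counter $d$ having a positive trace from $d$ to $d$ in $e$.
For a segment $u$ of profile $e$, let $\cost_c(u)$ be the largest weight of a trace within $u$ that ends either in $c$, or at the end of $u$ in a counter feeding $c$.

\begin{lemma}\label{lem:blocks}
On a run $xu_1u_2\ldots$ as above, $c$ is bounded if and only if $c\in I_e$ and $\sup_i\cost_c(u_i)<\infty$.
\end{lemma}

\begin{proof}
If $c\notin I_e$, we can follow a positive trace from $d$ to $d$ through many blocks and then continue to $c$.
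Likewise, a trace counted in $\cost_c(u_i)$ extends to a trace ending in $c$.
So both conditions are necessary.

Assume that they hold, and take a trace ending in $c$.
Any product of blocks has profile $e$, so at each block boundary the trace is in a counter feeding $c$.
Hence its weight within $u_i$ is at most $\cost_c(u_i)$.
Suppose that it runs through more than $|\Gamma|$ whole blocks with positive weight in each.
It enters two of them in the same counter $d$.
Then $e$ has a positive trace from $d$ to $d$, contradicting $c\in I_e$.
So its weight is at most $|x|+(|\Gamma|+2)\sup_i\cost_c(u_i)$.
\end{proof}

\begin{lemma}\label{lem:monotone}
Assume $\mem(W)<\infty$.
If $w\in W$ and $w'$ have a common kind and $\Bnd(w)\subseteq\Bnd(w')$, then $w'\in W$.
\end{lemma}

\begin{proof}
Write the two runs as $xu_1u_2\ldots$ and $x'v_1v_2\ldots$, with all blocks of profile $e$.
Consider the game that first spells $x$ and then repeats the following round.
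Eve picks $n$ and $u_n$ is spelled; then Adam picks $j$ and $v_j$ is spelled.
Lemma~\ref{lem:blocks} applies to every play.

Suppose that Eve picks $n=1,2,\ldots$ in turn.
The counters outside $\Bnd(w)$ are then unbounded.
Those in $\Bnd(w)$ have bounded cost on all the $u_n$, and also on all the $v_j$ because $\Bnd(w)\subseteq\Bnd(w')$.
So the set of bounded counters is $\Bnd(w)$, and Eve wins.

She therefore wins with finitely many states.
She makes all her choices at one vertex, so this strategy uses finitely many $u_n$.
If Adam picks $j=1,2,\ldots$ against it, the set of bounded counters is $\Bnd(w')$.
Thus $\Bnd(w')\in\F$.
\end{proof}

Let $\mathcal P$ be the set of pairs $(e,I)$ such that $I\in\F$ and some word $w$ of kind $e$ has $\Bnd(w)=I$.
It is computable, by emptiness tests for \WU.
Let $W^+$ be the set of words $w$ that have kind $e$ and satisfy $I\subseteq\Bnd(w)$ for some $(e,I)\in\mathcal P$.
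Then $W\subseteq W^+$, and Lemma~\ref{lem:monotone} gives equality when $\mem(W)<\infty$.

\paragraph{The graph $T$.}
Consider words $(a_0,Z_0)(a_1,Z_1)\ldots$ over $C\times2^\Gamma$.
Let $\mathcal D$ be a deterministic parity automaton for the following $\omega$-regular condition: for some $(e,I)\in\mathcal P$, the word $a_0a_1\ldots$ has kind $e$ and each $c\in I$ lies in finitely many $Z_i$.

A mode of $T$ consists of a state of the max-automaton and a state of $\mathcal D$.
There are two numerical registers $x_c,y_c$ for each counter $c$.
The ordinal registers hold a signature $s$ for the priorities of $\mathcal D$.
A configuration is initial if both of its states are.
There is an $a$-edge from one configuration to another, whose entries we write with primes, when
\begin{itemize}
\item the max-automaton takes its $a$-transition, and each link $(d,i,c)$ of this transition satisfies $x'_c\geq x_d$ if $i=0$ and $x'_c>x_d$ if $i=1$;
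\item $y'_c\geq y_c$ and $y'_c\geq x'_c$ for all $c$;
\item $\mathcal D$ takes its transition on $(a,\{c\mid y'_c>y_c\})$, and $s\re ps'$ for the priority $p$ of that transition.
\end{itemize}
This graph is definable.

\begin{lemma}\label{lem:universal}
Every winning strategy of Eve maps into $T(\N,\lambda)$ for some ordinal $\lambda$.
If $\mem(W)<\infty$, then $T(\N,\lambda)$ satisfies $W$ for every $\lambda$.
\end{lemma}

\begin{proof}
Take the contraction of the tree of plays.
Label each node with the state of the max-automaton, with the true counter values as $x_c$, and with their maxima so far as $y_c$.
Then add the resulting state of $\mathcal D$.
On a branch colored by $w\in W$, the register $y_c$ increases finitely often exactly when $c\in\Bnd(w)$.
Moreover $(e,\Bnd(w))\in\mathcal P$ for any kind $e$ of $w$.
So $\mathcal D$ accepts along every branch, and the tree can be labelled with signatures.
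This gives a morphism into $T(\N,\lambda)$.

Now take an infinite path of $T(\N,\lambda)$ from an initial vertex.
By induction, $x_c$ is at least the true value of $c$.
So $c$ is bounded whenever $y_c$ increases finitely often.
The signatures force $\mathcal D$ to accept, hence the coloration lies in $W^+$.
This set equals $W$ when $\mem(W)<\infty$.
\end{proof}

\subsection{Structure implies bounded memory}

\begin{lemma}\label{lem:fold}
If a winning strategy of Eve maps into a graph with a sound $k$-ranking, then she has a winning strategy with $k$ states.
It is chromatic if the ranking is.
\end{lemma}

\begin{proof}
Let $\phi$ be the map.
Give each finite play $p$ of the strategy a state $m(p)$, by starting from $m_0$ and applying $\mu$ to the images of the edges of $p$ that are not $\eps$-edges.
No play of the strategy ends in $\eps^\omega$.
So we can choose ordinals $r(p)$ with $r(pe)<r(p)$ for all $\eps$-edges $e$.

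Consider a pair $(v,m)$ such that some play $p$ ends in $v$ with $m(p)=m$.
Among these plays, let $p_{v,m}$ minimize $\phi(p)$ for $\geq_m$, and then $r(p)$.
At $(v,m)$, Eve now plays as she did after $p_{v,m}$.
When an edge $e$ to $v'$ is taken, the new state is $m'=m(p_{v,m}e)$.
Then $p_{v',m'}$ is defined, and
\[
\phi(p_{v,m}e)\geq_{m'}\phi(p_{v',m'}).
\]
An $\eps$-edge keeps the state and strictly decreases the pair $(\phi(p_{v,m}),r(p_{v,m}))$ in the lexicographic order.
So every play of the new strategy sees infinitely many colors of $C$.
By the displayed inequality they color a ranked path, and the play is winning.
\end{proof}

Suppose that $T(\N,\omega_1)$ has a sound definable $k$-ranking, and interpret its description over $(\N,\lambda)$.
A failure of the order axioms, an infinite descending sequence, or a ranked path colored outside $W$ would involve only countably many ordinals.
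These embed in $\omega_1$ by an increasing map, which preserves types.
So we obtain a sound $k$-ranking of $T(\N,\lambda)$ for every $\lambda$.
Lemmas~\ref{lem:universal} and~\ref{lem:fold} give $\mem(W)\leq k$, which is one direction of Theorem~\ref{thm:char}.

Lemma~\ref{lem:fold} also relates our definitions to those of~\cite{Ohl23}.
A positional objective with a neutral color has well-monotone universal graphs.
These carry sound $1$-rankings, so the objective has memory one.
Conversely, memory one implies positionality: to get a single strategy for all winning vertices, add an initial Adam vertex with $\eps$-edges to them.

\subsection{Bounded memory implies structure}

\begin{lemma}\label{lem:rank}
Let $G$ be a graph satisfying $W$.
If $\mem(W)\leq k$, or if $G$ is finite and $\memf(W)\leq k$, then $G$ has a sound $k$-ranking.
Under the chromatic hypothesis the ranking can be taken chromatic.
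\end{lemma}

\begin{proof}
Let $L$ be the set of vertices from which an infinite path starts.
The other vertices can be well-ordered so that their outgoing edges go strictly down.
We put them below $L$ in this order, for every state $m$.
No ranked path can then visit them.
If $L$ contains no initial vertex, we are done.

Otherwise consider the following game.
Adam first picks an initial vertex $t\in L$.
From the position $t$, he picks a set $A\subseteq L$ containing $t$.
From the position $A$, Eve picks $t'\in A$.
These moves are $\eps$-edges.
Then, from a separate copy of $t'$, Adam picks an edge $t'\re at''$ of $G$ with $t''\in L$, the color $a$ is read, and the game continues from the position $t''$.
This game is finite if $G$ is.
Eve wins it by always picking $t'=t$.

Take a winning strategy with $k$ states.
Its updates on the colored edges define $\mu$, which we extend to the remaining edges, chromatically if required.
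Let $g_m(A)$ be Eve's choice at $A$ in state $m$.
Enumerate $L$ by transfinite recursion:
\[
z_\alpha=g_m(A_\alpha),\qquad\text{where }A_\alpha=L\setminus\{z_\beta\mid\beta<\alpha\}.
\]
This enumeration defines $\geq_m$ on $L$.
If $t\geq_mz_\alpha$, then $t\in A_\alpha$, so Adam can bring the play from $t$ to $z_\alpha$ by picking $A_\alpha$.
Hence every ranked path is a play of the strategy, and the ranking is sound.
\end{proof}

The next lemma makes rankings definable.
Its second part is for Section~\ref{sec:finite}.

\begin{lemma}\label{lem:ramsey}
Let $T$ be any definable graph.
\begin{enumerate}
\item If $T(\N,\kappa)$ has a sound $k$-ranking for every ordinal $\kappa$, then $T(\N,\omega_1)$ has a sound definable one.
\item If $T$ has no ordinal register and $T([n])$ has a sound $k$-ranking for every $n$, then a single definable $k$-ranking is sound on all $T([n])$.
\end{enumerate}
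Both statements also hold for chromatic rankings.
\end{lemma}

\begin{proof}
Let $\ell$ be twice the total number of registers, and name the states $0,\dots,k-1$ with $m_0=0$.
Given a ranking and two configurations, let $\chi(t,t')$ record which comparisons $t\geq_mt'$ hold, together with the values of $\mu$ on the edges from $t$ to $t'$.
The map $\chi$ has finite range.
Restricting a sound ranking to an induced subgraph leaves it sound, and chromatic if it was.

(1) Take $\kappa$ large enough for the Erd\H os--Rado theorem~\cite{ER56} to give the following: every coloring of the $\ell$-subsets of $\kappa$ with $2^{\aleph_0}$ colors has a homogeneous set of order type $\omega_1$.
Color an $\ell$-subset $F$ by the restriction of $\chi$ to configurations over $(\N,F)$, identifying $F$ with $[\ell]$ in increasing order.
This restriction is a map from a countable set to a finite one, so there are at most $2^{\aleph_0}$ colors.
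Let $K$ be homogeneous of order type $\omega_1$.
The ordinal entries of any pair of configurations over $(\N,K)$ form an initial segment of some $\ell$-subset of $K$.
So, over $(\N,K)$, the value $\chi(t,t')$ depends on the ordinal entries only through their comparisons.

Next, color each $\ell$-subset $F$ of $\N$ by the restriction of $\chi$ to configurations over $(F,K)$, identifying $F$ with $[\ell]$ again.
Now there are finitely many colors.
Ramsey's theorem gives an infinite homogeneous set $H$.
Over $(H,K)$, the value $\chi(t,t')$ depends only on the type of $(t,t')$.
The increasing bijections $H\to\N$ and $K\to\omega_1$ preserve types.
They carry the restricted ranking to a sound definable ranking of $T(\N,\omega_1)$.

(2) Fix $n$.
Color the $\ell$-subsets of a large enough $[N]$ in the same way, and take a homogeneous set of size $n+\ell$ by the finite Ramsey theorem.
Its first $n$ elements give a sound definable ranking of $T([n])$.
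There are finitely many descriptions, so one of them works for infinitely many $n$.
By restriction it works for all $n$.
\end{proof}

If $\mem(W)\leq k$, then every $T(\N,\kappa)$ satisfies $W$ by Lemma~\ref{lem:universal}, and so has a sound $k$-ranking by Lemma~\ref{lem:rank}.
Lemma~\ref{lem:ramsey} provides a definable one.
Finite chromatic memory implies finite memory, so the chromatic case is identical.
This proves Theorem~\ref{thm:char}.

\section{Computing the memory over arbitrary graphs}\label{sec:algo}

We consider a definable graph $T$ in one of two settings.
In the \emph{infinite setting}, configurations are over $(\N,\omega_1)$.
In the \emph{finite setting}, there are no ordinal registers, and soundness is required over every $[n]$.

\begin{proposition}\label{prop:algo}
In either setting, given $T$ and $W$, one can decide whether $T$ has a sound definable $k$-ranking for some $k$, and if so compute the least $k$.
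The same holds for chromatic rankings.
\end{proposition}

With Theorem~\ref{thm:char}, this proves Theorem~\ref{thm:main} over arbitrary graphs.

\subsection{Sequences of types}

A sequence $\tau_0\tau_1\ldots$ of types of pairs is \emph{realizable} if there are configurations $t_0,t_1,\ldots$ such that each $(t_i,t_{i+1})$ has type $\tau_i$.
In the finite setting they must all be over the same $[n]$.

\begin{lemma}\label{lem:types}
In either setting, realizability is effectively definable in \WU.
\end{lemma}

\begin{proof}
First, consecutive types must agree on modes.
Call a pair (position, register) a \emph{cell}.
The types prescribe equalities and strict inequalities between cells.
Write $x\prec y$ if a finite chain of prescribed relations, at least one of them strict, forces $x<y$.
This relation is definable in weak MSO.
Cells prescribed to be equal have the same $\prec$-predecessors.

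A realization makes $\prec$ well-founded, and bounds the rank of each cell by its value.
Conversely, if $\prec$ is well-founded, then giving each cell its rank satisfies all the prescriptions, and these ranks are countable.
So we must express that $\prec$ is well-founded and that the numerical cells have finite rank, or bounded rank in the finite setting.

Well-foundedness is expressible in MSO, so it is $\omega$-regular.
Assume that it holds.
A long chain of cells contains many cells of one register.
So a cell $y$ has finite rank exactly when, for each register $r$, there is a bound on the size of the sets $X$ of positions whose cells $(i,r)$, $i\in X$, are pairwise comparable and below $y$.
This uses one negated $\mathsf U$ quantifier per register.
Dropping the reference to $y$ expresses that the ranks are bounded.
\end{proof}

\subsection{Testing finite graphs}

A \emph{tester} is a finite set $P$ of positions with priorities, divided between two players, Pathfinder and Challenger.
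It has an initial position $p_0$, \emph{internal moves} $p\to p'$, and, from Pathfinder's positions only, \emph{reading moves} $p\re ap'$.
Given a graph $G$, the game $G\times P$ is played on pairs $(v,p)$.
An internal move keeps $v$.
A reading move $p\re ap'$ also follows an $a$-edge from $v$, chosen by Pathfinder.
A player who cannot move loses.
Challenger wins an infinite play if it satisfies the parity condition.

\begin{lemma}\label{lem:tester}
From a max-automaton for a language $Z$, one can compute a tester $P$ with the following property.
For every finite graph $G$ and vertex $v$, some path from $v$ has its coloration in $Z$ if and only if Pathfinder wins $G\times P$ from $(v,p_0)$.
\end{lemma}

\begin{proof}
Let $\F$ be the acceptance family.
Pathfinder first picks $I\in\F$.
He then builds a path, one edge per round, while the tester tracks the state of the automaton.
At every time $t$ he announces a set $X_t\supseteq I$ of counters.

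At the same time he goes cyclically through the counters $c\notin I$, with one \emph{phase} for each.
In a phase for $c$, he starts a trace at a time of his choice and extends it in every later round.
After each link of weight $1$, Challenger may say \emph{stop}.
Once this has been said, the phase ends as soon as the trace is in $c$.

Pathfinder wins if the $X_t$ form a cage and one of the following holds: $I=\Gamma$; infinitely many phases end; or, in some phase, Challenger lets infinitely many links of weight $1$ pass without saying stop.
This condition is $\omega$-regular.
A product with a deterministic parity automaton turns these rules into a tester.

Suppose that Pathfinder wins, and fix a positional winning strategy.
Let Challenger stop the $n$-th phase after $n$ links of weight $1$.
If $I\neq\Gamma$, infinitely many phases end, so every $c\notin I$ is unbounded on the resulting path.
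The plays of the strategy are the paths of a finite graph to which Lemma~\ref{lem:cage} applies, so every $c\in I$ is bounded.
The coloration therefore lies in $Z$.

Conversely, take a path whose set of bounded counters is some $I\in\F$, with common bound $N$.
Annotate it with the states of the automaton and with the counter values truncated at $N+1$.
The annotations evolve deterministically and have finite range.
Let $H$ be the finite strongly connected graph formed by the annotated edges that occur infinitely often.

For $c\notin I$, the part of the path that stays in $H$ carries traces of arbitrarily large weight ending in $c$.
So $H$ has a cycle carrying a positive trace from some $d$ to $d$, and a path from the base of this cycle carrying a trace from $d$ to $c$.
Pathfinder follows the given path until it enters $H$, and stays in $H$ from then on.
In a phase for $c$ he goes to the cycle and follows its trace until he is stopped.
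He then completes the turn and continues to $c$.
Throughout, he announces the counters of value at most $N$.
These sets contain $I$ and form a cage, so he wins.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:algo}}

Let $\Ord$ be the set of definable linear orders on configurations.
In the infinite setting we keep only the well-orders.
This set is finite and computable.
Indeed, the order axioms concern types of triples, and the existence of an infinite descending sequence is an emptiness test by Lemma~\ref{lem:types}.

Let $\Sigma$ be the finite set of pairs $\sigma=(a,\tau)$ such that $\tau$ is a type of $a$-edges of $T$.
If $\Sigma$ is empty, every ranking is sound, so assume it is not.
A definable $k$-ranking is exactly a \emph{Moore machine} with at most $k$ states, updates $\mu:M\times\Sigma\to M$, and outputs $o:M\to\Ord$.

Call a type $\rho$ of pairs a \emph{jump} of an order if its first component is at least its second in that order.
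Let $Z$ be the language of words $(\rho_0,(a_0,\tau_0))(\rho_1,(a_1,\tau_1))\ldots$ such that
\begin{itemize}
\item the first component of $\rho_0$ is initial;
\item the sequence $\rho_0\tau_0\rho_1\tau_1\ldots$ is realizable;
\item $a_0a_1\ldots\notin W$.
\end{itemize}
By Lemma~\ref{lem:types}, $Z$ is effectively in \WU.
Let $P$ be its tester.

To a machine we associate the finite graph $G$ on $M$ with edges
\[
m\re{(\rho,\sigma)}\mu(m,\sigma)\qquad\text{for all }\sigma\in\Sigma\text{ and all jumps }\rho\text{ of }o(m).
\]
Paths of $G$ from $m_0$ with coloration in $Z$ are exactly the sequences of types of ranked paths colored outside $W$.
So the machine is sound if and only if Challenger wins $G\times P$ from $(m_0,p_0)$.
This is decidable.

It remains to decide whether a sound machine exists.
Any labelling of the tree $\Sigma^*$ by $\Ord$ can be viewed as an infinite machine, and so defines a game $G\times P$.
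An MSO formula $\varphi$ expresses that Challenger wins this game from the root: it says that there is a positional strategy all of whose plays are winning.
Unfolding a finite machine into a tree does not change the winner, and the unfoldings of finite machines are exactly the regular trees.
So a sound machine exists if and only if $\varphi$ has a regular model, that is, if and only if $\varphi$ is satisfiable.
This is decidable by Rabin's theorems.
If the answer is yes, we test machines in order of size until a sound one appears.

For chromatic rankings, use machines with input alphabet $C$ and the tree $C^*$.
The edge for $(\rho,(a,\tau))$ then follows the input $a$, and nothing else changes.
\qed

\section{Finite graphs}\label{sec:finite}

Over finite graphs the question has two parts: whether regular strategies suffice, and how far they can be compressed.

\begin{theorem}\label{thm:finite}
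One can compute from $W$ a definable graph $T^\circ$ without ordinal registers such that, for every $k$, we have $\memf(W)\leq k$ if and only if
\begin{itemize}
\item[\textup{(A)}] Eve has a regular winning strategy in every finite game that she wins; and
\item[\textup{(B)}] some definable $k$-ranking is sound on all $T^\circ([n])$.
\end{itemize}
The same holds for chromatic memory and chromatic rankings.
Moreover, \textup{(A)} is decidable.
\end{theorem}

With Proposition~\ref{prop:algo}, this completes the proof of Theorem~\ref{thm:main}.

\subsection{A definable graph for regular strategies}

Let $P$ be a tester for the complement of $W$.
The vertices of $T^\circ$ are local certificates that Challenger wins.
A configuration $t$ consists of a mode $D\subseteq P$ and a signature $s_p$ for each $p\in P$, stored in numerical registers.
A move from $p\in D$ to $p'$ is \emph{progressive} from $t$ to $t'$ if $p'\in D'$ and $s_p\re js'_{p'}$, where $j$ is the priority of $p$.

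Call $t$ \emph{valid} if each Challenger position in $D$ has an internal move that is progressive from $t$ to $t$, and if all internal moves from Pathfinder positions in $D$ are progressive from $t$ to $t$.
The initial configurations are the valid ones with $p_0\in D$.
There is an edge $t\re at'$ if both are valid and every move reading $a$ from a position in $D$ is progressive from $t$ to $t'$.

\begin{lemma}\label{lem:finuniv}
Every $T^\circ([n])$ satisfies $W$.
Every regular winning strategy in a finite game maps into some $T^\circ([n])$.
\end{lemma}

\begin{proof}
If $t$ is initial, Challenger wins $T^\circ([n])\times P$ from $(t,p_0)$ by playing progressive moves, because the signatures enforce the parity condition.
The graph is finite, so it satisfies $W$ by Lemma~\ref{lem:tester}.

The contraction $H$ of a regular winning strategy is finite and satisfies $W$.
So Challenger wins $H\times P$ with a positional strategy.
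The positions reachable under this strategy form a finite graph, which can be labelled with signatures over some $[n]$.
Send $h\in V(H)$ to the configuration with $D=\{p\mid(h,p)\text{ is reachable}\}$ and with these signatures, filling unused registers with $0$.
This is a morphism into $T^\circ([n])$.
\end{proof}

If $\memf(W)\leq k$, then (A) is immediate, and (B) follows from Lemmas~\ref{lem:finuniv}, \ref{lem:rank} and~\ref{lem:ramsey}.
Conversely, (A) and (B) give $\memf(W)\leq k$ by Lemmas~\ref{lem:finuniv} and~\ref{lem:fold}.
All these lemmas cover the chromatic case.

\subsection{Deciding whether regular strategies suffice}

Call a property of regular trees \emph{regular} if we can compute an MSO formula that agrees with it on regular trees.
Such properties are closed under Boolean operations, under MSO-definable relabellings, and under evaluation at all subtrees rooted in a marked set of nodes.
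By the last fact in Section~\ref{sec:prelim}, they are also closed under quantification over \emph{regular} labellings.

A \emph{tree game} is a regular binary tree in which each node has an owner and each edge carries a set of links.
Some nodes are marked as \emph{exits} for Eve or for Adam.
Fix a set $\Gamma_0\subseteq\Gamma$ of tested counters and a family $\F\subseteq2^{\Gamma_0}$.
A play stops at the first exit and is won by the player named there.
A play without exits is won by Eve if the set of bounded tested counters lies in $\F$.

\begin{lemma}\label{lem:regular}
For all $\Gamma_0$ and $\F$, being won by Eve is a regular property of tree games.
\end{lemma}

\begin{proof}
We use induction on $|\Gamma_0|$, in the manner of Zielonka's recursion~\cite{Zie98}.
These games are Borel, hence determined~\cite{Mar75}.
Exchanging the players if necessary, we may assume $\varnothing\in\F$.
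If $\Gamma_0$ is empty, Eve wins every play that does not stop at an exit for Adam, and this is expressible in MSO.

Otherwise, for $c\in\Gamma_0$ put $\F_c=\{I\subseteq\Gamma_0\setminus\{c\}\mid I\cup\{c\}\in\F\}$.
A cage on a tree is a labelling that is a cage along every branch; this is an MSO condition.
Given a set $R$ of nodes, a node $u$, a counter $c\in\Gamma_0$ and a cage $X$ on the subtree at $u$, we define a \emph{local game}.
It starts at $u$, tests $\Gamma_0\setminus\{c\}$ with $\F_c$, and keeps the original exits.
Any other node becomes an exit for Adam if it is outside $R$.
It becomes an exit for Eve if it is in $R$ and its label in $X$ does not contain $c$.

We claim that Eve wins from the root if and only if
\begin{center}
there is a regular set $R$ containing the root such that Eve wins the local game\\
for all $u\in R$, all $c\in\Gamma_0$ and all regular cages $X$.
\end{center}
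By induction this is a regular property, so the claim proves the lemma.

Suppose that Eve wins, and let $R$ be her winning region.
Membership in $R$ depends only on the subtree, so $R$ is regular.
In a local game she uses her winning strategy from $u$.
This keeps the play in $R$ until it stops, so it avoids Adam's exits.
If the play never stops, then $c$ stays in the cage and is bounded by Lemma~\ref{lem:cage}.
The play satisfies $\F$, hence also $\F_c$.

Conversely, suppose that $R$ is given.
Eve plays in stages indexed by the pairs $(c,N)\in\Gamma_0\times\N$, taken in some order.
At the start of a stage she is at a node $u\in R$.
She restarts the counters from $0$ at $u$ and lets $X$ consist of those of value at most $N$.
This is a regular cage, and she follows her winning strategy in the corresponding local game.
If the stage stops at an original exit, the exit is hers.
If it lasts forever, then $c$ is bounded and $\F_c$ holds, so she wins.
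Otherwise it stops at a node of $R$ where $c$ exceeds $N$, and the next stage begins there.
If all stages are played, every tested counter is unbounded, and she wins because $\varnothing\in\F$.
\end{proof}

We can now decide (A).
By inserting $\eps$-edges and duplicating edges, any finite game can be given out-degree two.
This affects neither the winner nor the existence of a regular winning strategy.
The unfoldings of such games are exactly the regular binary trees labelled with owners and colors.
Extend the max-automaton to $\eps$ by leaving its state and counters unchanged, and add a counter for the colors of $C$, required to be unbounded.
Adding its links to the tree is an MSO-definable relabelling.
So, by Lemma~\ref{lem:regular}, the property that Eve wins agrees on regular trees with an MSO formula $\varphi$.

A regular strategy corresponds to a regular set $Y$ of nodes that contains the root, both children of each of its Adam nodes, and one child of each of its Eve nodes.
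It is winning exactly when Eve wins the tree game in which Adam owns every node and the nodes outside $Y$ are exits for Eve.
So having a regular winning strategy also agrees with an MSO formula $\psi$.
Condition (A) fails if and only if $\varphi\wedge\neg\psi$ has a regular model, which is decidable.
This proves Theorem~\ref{thm:finite}.

\section{Examples}\label{sec:examples}

\paragraph{Finitary parity games.}
The universal graph that Ohlmann builds for finitary parity objectives~\cite[Section~4.3]{Ohl23} is definable in our sense.
Its mode is a priority, its numerical registers hold a delay and a bound, and it has one ordinal register.
By Theorem~\ref{thm:char}, every \WU{} objective of finite memory has a certificate of this shape.

\paragraph{Positional over finite graphs only.}
Over $\{a,x,y\}$, let $W_1$ contain the words that avoid some factor $a^N$, and the words in which both $x$ and $y$ occur infinitely often.
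If Eve wins $W_1$, then she wins the B\"uchi objective asking for infinitely many letters in $\{x,y\}$, and she does so positionally.
In a finite game such a strategy bounds the blocks of $a$'s.
Hence $\memf(W_1)=1$.

Now let Adam pick any block $a^n$ and let Eve then pick $x$ or $y$, repeatedly.
She wins by alternating, but a constant choice loses against growing blocks.
So $\mem(W_1)\geq2$, and the finite-to-infinite lifts of~\cite{CO24,CO25b} do not extend to \WU.

\paragraph{Finite memory over finite graphs only.}
Let $W_2$ ask that one counter, with increments and resets, stay bounded, and that a letter $g$ occur infinitely often.
Consider the weaker $\omega$-regular condition asking for infinitely many $g$'s, and for infinitely many resets if there are infinitely many increments.
In a finite game, a finite-state winning strategy for this condition bounds the counter.
So $\memf(W_2)<\infty$.

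On the other hand,~\cite{FHKS15} constructs finite games $G_{K,N}$, for all $K$ and $N$, with the following property.
Eve can reach a target while keeping the counter below $K(K+3)$, but no strategy with $K+1$ states reaches it while keeping the counter below $N$.
Fix $K$.
Let Adam repeatedly pick $N$, after which $G_{K,N}$ is played, with a reset and a letter $g$ whenever the target is reached.
Eve wins this game, but Adam defeats every strategy with $K+1$ states by picking $N=1,2,\ldots$
So $\mem(W_2)=\infty$.
Thus the conclusion of Lemma~\ref{lem:monotone}, which concerns only one pair of words at a time, cannot replace the finiteness test of Section~\ref{sec:algo}.

\paragraph{Full MSO+U.}
With quantification over infinite sets, $\mem$ is no longer computable.
Given $L\subseteq C^\omega$, let $W_L$ consist of the words $a_0b_0b_0a_1b_1b_1\ldots$ with $a_0a_1\ldots\in L$ and $b_i\in\{0,1\}$.
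If $L$ is empty, then $\mem(W_L)=1$.
Otherwise, consider the game that spells a word of $L$, in which Adam picks each $b_i$ and Eve must repeat it from a vertex that does not record it.
She needs two states there.
So $\mem(W_L)=1$ exactly when $L$ is empty, and this is undecidable for MSO+U~\cite{BPT16}.

\section{Conclusion}

We have shown that the memory of \WU{} objectives is computable, over arbitrary graphs and over finite graphs.

\paragraph{A complete method.}
For these objectives, the search for a monotone universal graph can be left to an algorithm.
Over arbitrary graphs, it either reports that the memory is infinite or returns a finite description of a universal graph of optimal width.
Lemma~\ref{lem:fold} then explains how to obtain strategies with that many states.

\paragraph{Open problems.}
The first question is the complexity of the problem when the input is a max-automaton.
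The second concerns nondeterministic automata with bounded counters: Proposition~\ref{prop:algo} applies to any definable graph, but we do not know a definable universal graph for their languages.
The third is to treat energy and mean-payoff objectives combined with finite automata.
Their natural universal graphs use addition, which is not preserved when passing to a homogeneous set, so a replacement for Lemma~\ref{lem:ramsey} is needed.

\begin{thebibliography}{99}
\small

\bibitem{BP11} M.~Bodirsky and M.~Pinsker. Reducts of Ramsey structures. In \emph{Model Theoretic Methods in Finite Combinatorics}, Contemporary Mathematics 558, 2011.

\bibitem{Boj09} M.~Boja\'nczyk. Weak MSO with the unbounding quantifier. \emph{STACS}, 2009. arXiv:0902.1042.

\bibitem{Boj14} M.~Boja\'nczyk. Weak MSO+U with path quantifiers over infinite trees. \emph{ICALP}, 2014. arXiv:1404.7278.

\bibitem{BPT16} M.~Boja\'nczyk, P.~Parys and S.~Toru\'nczyk. The MSO+U theory of $(\N,<)$ is undecidable. \emph{STACS}, 2016. arXiv:1502.04578.

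\bibitem{CKL13} C.~Carapelle, A.~Kartzow and M.~Lohrey. Satisfiability of CTL$^*$ with constraints. \emph{CONCUR}, 2013.

\bibitem{CO24} A.~Casares and P.~Ohlmann. Positional $\omega$-regular languages. \emph{LICS}, 2024. arXiv:2401.15384.

\bibitem{CO25a} A.~Casares and P.~Ohlmann. Characterising memory in infinite games. \emph{Logical Methods in Computer Science}, 2025. arXiv:2209.12044.

\bibitem{CO25b} A.~Casares and P.~Ohlmann. The memory of $\omega$-regular and BC($\Sigma^0_2$) objectives. \emph{ICALP}, 2025. arXiv:2502.05840.

\bibitem{CF13} K.~Chatterjee and N.~Fijalkow. Infinite-state games with finitary conditions. \emph{CSL}, 2013. arXiv:1301.2661.

\bibitem{CHH09} K.~Chatterjee, T.~A.~Henzinger and F.~Horn. Finitary winning in $\omega$-regular games. \emph{ACM Transactions on Computational Logic}, 11(1), 2009.

\bibitem{CN06} T.~Colcombet and D.~Niwi\'nski. On the positional determinacy of edge-labeled games. \emph{Theoretical Computer Science}, 352, 2006.

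\bibitem{DJW97} S.~Dziembowski, M.~Jurdzi\'nski and I.~Walukiewicz. How much memory is needed to win infinite games? \emph{LICS}, 1997.

\bibitem{EJ91} E.~A.~Emerson and C.~S.~Jutla. Tree automata, mu-calculus and determinacy. \emph{FOCS}, 1991.

\bibitem{ER56} P.~Erd\H os and R.~Rado. A partition calculus in set theory. \emph{Bulletin of the AMS}, 62, 1956.

\bibitem{EFK21} L.~Exibard, E.~Filiot and A.~Khalimov. Church synthesis on register automata over linearly ordered data domains. \emph{STACS}, 2021. arXiv:2004.12141.

\bibitem{FHKS15} N.~Fijalkow, F.~Horn, D.~Kuperberg and M.~Skrzypczak. Trading bounds for memory in games with counters. \emph{ICALP}, 2015. arXiv:1709.03121.

\bibitem{FZ14} N.~Fijalkow and M.~Zimmermann. Parity and Streett games with costs. \emph{Logical Methods in Computer Science}, 10(2), 2014. arXiv:1207.0663.

\bibitem{GZ05} H.~Gimbert and W.~Zielonka. Games where you can play optimally without any memory. \emph{CONCUR}, 2005.

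\bibitem{Kop08} E.~Kopczy\'nski. \emph{Half-positional determinacy of infinite games}. PhD thesis, University of Warsaw, 2008.

\bibitem{KPV09} O.~Kupferman, N.~Piterman and M.~Y.~Vardi. From liveness to promptness. \emph{Formal Methods in System Design}, 34, 2009.

\bibitem{Mar75} D.~A.~Martin. Borel determinacy. \emph{Annals of Mathematics}, 102, 1975.

\bibitem{Ohl23} P.~Ohlmann. Characterizing positionality in games of infinite duration over infinite graphs. \emph{TheoretiCS}, 2, 2023. arXiv:2205.04309.

\bibitem{Tho97} W.~Thomas. Languages, automata, and logic. In \emph{Handbook of Formal Languages}, volume~3, Springer, 1997.

\bibitem{Zie98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoretical Computer Science}, 200, 1998.

\end{thebibliography}

\end{document}
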